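# A short proof that the Deng–Liu–Ngai tiles are tame balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deng, Liu and Ngai proved that the tiles in a certain self-affine family in $\mathbb R^d$ are tame balls exactly when their interiors are connected. We give a short, self-contained proof of their theorem in its general form. The homeomorphism onto a box is a composition of three maps: a shear, a change of height given by one series, and a radial rescaling. Only elementary point-set topology is used.

## 1. Introduction

Let $d=n+1\ge2$. Write points of $\mathbb R^d$ as $(x,y)\in\mathbb R^n\times\mathbb R$, and call $y$ the *height*. Throughout, $\|\cdot\|$ is the maximum norm. A set is a *tame ball* if some homeomorphism of $\mathbb R^d$ carries it onto the closed Euclidean unit ball. Every box is a tame ball, by radial rescaling about its centre.

Let $p_1,\dots,p_n,r$ be integers of absolute value at least $2$. Put $P=\operatorname{diag}(p_1,\dots,p_n)$, $m=|r|$ and $\sigma=\operatorname{sign}r$. Given vectors $s,a_0,\dots,a_{m-1}\in\mathbb R^n$, let

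$$
A=\begin{pmatrix}P&-s\\0&r\end{pmatrix},\qquad
\mathcal D=\{(\iota+a_k,k):\ (\iota,k)\in\mathbb Z^n\times\mathbb Z,\ 0\le\iota_j<|p_j|,\ 0\le k<m\}.
$$

The associated self-affine tile is

$$
T=\Big\{\sum_{i\ge1}A^{-i}d_i:\ d_i\in\mathcal D\Big\}.
$$

Define

$$
\Delta=(P-\sigma\,\mathrm{Id})^{-1}\big(s+\sigma(a_{m-1}-a_0)\big),\qquad
u_k=P^{-1}(a_{k+1}-a_k-\Delta)\quad(0\le k\le m-2),
$$

and set

$$
\kappa=\max_k\|u_k\|
=\max_{k,j}\left|\frac{a_{k+1}^{(j)}-a_k^{(j)}}{p_j}
-\frac{s_j+\sigma\big(a_{m-1}^{(j)}-a_0^{(j)}\big)}{p_j(p_j-\sigma)}\right|.
$$

**Theorem 1** (Deng–Liu–Ngai [3]). *The following are equivalent:*

1. *the interior $T^\circ$ is connected;*
2. *$T$ is a tame ball;*
3. *$\kappa<1$.*

When all $a_k=0$, this is the main theorem of [3] (Theorem 1.6 in the arXiv version). With only the normalization $a_0=0$, it is the more general Theorem 5.1 of that paper.

### Previous work

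Q.-R. Deng and Lau [1] characterized the connected and the disk-like tiles in the planar case. G. Deng, Liu and Ngai [2] proved (1)⇔(3) in all dimensions, and conjectured that these conditions characterize the tiles that are balls.

They proved the conjecture in [3]. Their homeomorphism is an infinite composition, each factor of which consists of five maps and uses specially constructed "quasi-hyperplanes". Injectivity of the limit is proved by distance estimates for the interior, the exterior and the faces of a prism. Brouwer's invariance of domain theorem completes the argument. The equivalence (1)⇔(3) and a reduction to positive eigenvalues are imported from [2].

I also recall a follow-up by Liu [4], which simplifies that construction by replacing the curved quasi-hyperplanes with zigzag ones. I could not consult it, and this description is from memory.

### What is new

Theorem 1 is known; the contribution here is its proof. The main step is Lemma 2. It shows that a stack of star-shaped sets is a tame ball whenever its radial function has uniform one-sided limits in the height. The jumps may be dense, and their sizes need not be summable.

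Each jump is treated by a one-line formula, independently of the others, and the resulting functions are **added**. Monotonicity survives addition, so injectivity needs no distance estimates. This removes the infinite composition, the quasi-hyperplanes, the case analysis over faces and the use of invariance of domain. All signs of the eigenvalues are handled together, and no result of [1–4] is used.

Some ingredients are borrowed. The description of $T$ as a stack of cubes, reproved in Lemma 3, comes from [2, 3]. The idea of moving points vertically to exchange horizontal ledges for slanted faces appears in the flattening map of [3]. Summing countably many monotone functions with weights $2^{-i}$ is a standard device, familiar from the construction of utility functions for partial orders [5].

## 2. A straightening lemma

Let $Z=\mathbb R^n\times[0,1]$ and $S=\{\theta\in\mathbb R^n:\|\theta\|=1\}$. We write $x=\rho\theta$ with $\rho=\|x\|$ and $\theta\in S$.

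Call a homeomorphism $F:Z\to Z$ *admissible* if it maps each of the two boundary hyperplanes onto itself. Such a map extends to a homeomorphism of $\mathbb R^d$: if $F(x,0)=(F_0(x),0)$, put $F(x,y)=(F_0(x),y)$ for $y<0$, and do likewise for $y>1$. Hence a set $X\subset Z$ is a tame ball if and only if $F(X)$ is.

**Lemma 2.** *Let $0<\delta\le 1$, and let $R_-,R_+:S\times[0,1]\to[\delta,1]$ be continuous in the first variable. Suppose that:*

*(a) $R_-(\cdot,y)=R_+(\cdot,y)$ unless $y$ is one of countably many distinct numbers $t_1,t_2,\ldots\in(0,1)$;*

*(b) for each $t$, both functions $R_\pm(\cdot,y)$ converge uniformly to $R_-(\cdot,t)$ as $y\uparrow t$, and to $R_+(\cdot,t)$ as $y\downarrow t$.*

*Then the set*

$$
X=\big\{(\rho\theta,y)\in Z:\ \rho\le\max\{R_-(\theta,y),R_+(\theta,y)\}\big\}
$$

*is a tame ball.*

**Proof.** Partition $Z$ into three sets:

- $U$, where $\rho$ is less than both numbers $R_\pm(\theta,y)$;
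- $V$, where $\rho$ is greater than both;
- $\Sigma$, where $\rho$ lies between them, endpoints included.

Thus $X=U\cup\Sigma$, and $\delta\le\rho\le1$ on $\Sigma$.

If $(\theta',y')$ is near $(\theta,y)$, then each of $R_\pm(\theta',y')$ is near one of $R_\pm(\theta,y)$, by (b) and continuity in $\theta$. Also, $U$ contains all points with $\rho<\delta$. Therefore $U$ and $V$ are open in $Z$, and $\Sigma$ is compact.

Let $\Sigma_\theta$ be the set of points of $\Sigma$ with direction $\theta$. It is a graph over the height axis, with its jumps filled in by horizontal segments. We shall construct a new height function that is injective on every $\Sigma_\theta$.

**Step 1: one jump.** Fix $t=t_i$ and put $J_i(\theta)=|R_+(\theta,t)-R_-(\theta,t)|$. There is a continuous nondecreasing function $w:[0,1]\to[-1,1]$ with $w(0)=-1$, $w(t)=0$ and $w(1)=1$, such that every $(\rho\theta,y)\in\Sigma$ satisfies

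$$
\begin{aligned}
|\rho-R_-(\theta,t)|&\le -w(y)&&\text{if }y<t,\\
|\rho-R_+(\theta,t)|&\le w(y)&&\text{if }y>t.
\end{aligned}\tag{2.1}
$$

Indeed, the left sides are at most $1$, and by (b) they tend to $0$ uniformly as $y\to t$. Choose $\min\{t,1-t\}>\varepsilon_1>\varepsilon_2>\cdots\to0$ so that they are at most $2^{-l}$ when $0<|y-t|\le\varepsilon_l$. Put $w(t)=0$ and $w(t\pm\varepsilon_l)=\pm2^{1-l}$. Interpolate linearly, and keep $w$ constant beyond $t\pm\varepsilon_1$.

For $\rho>0$ define

$$
h_i(\rho\theta,y)=\min\Big\{J_i(\theta),\ \max\big\{0,\ |\rho-R_-(\theta,t)|+w(y)\big\}\Big\}.
$$

This function is continuous and nondecreasing in $y$, and $0\le h_i\le J_i(\theta)\le1$. On $\Sigma$ we have

$$
h_i(\rho\theta,y)=
\begin{cases}
0,&y<t_i,\\
|\rho-R_-(\theta,t_i)|,&y=t_i,\\
J_i(\theta),&y>t_i.
\end{cases}\tag{2.2}
$$

The first case follows from (2.1). The second holds because $\rho$ lies between $R_-(\theta,t)$ and $R_+(\theta,t)$. In the third, (2.1) gives

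$$
|\rho-R_-(\theta,t)|+w(y)\ge|\rho-R_-(\theta,t)|+|\rho-R_+(\theta,t)|\ge J_i(\theta).
$$

Since $w(0)=-1$ and $w(1)=1$, we also have

$$
h_i(\rho\theta,0)=0,\qquad h_i(\rho\theta,1)=J_i(\theta)\qquad(0<\rho\le1).\tag{2.3}
$$

**Step 2: adding the jumps.** On $Z$ define

$$
G(x,y)=y+\min\{\|x\|,\delta\}\sum_i2^{-i}h_i(x,y),\qquad G(0,y)=y.
$$

The series converges uniformly and is bounded by $1$. Hence $G$ is continuous, also at $x=0$. It is strictly increasing in $y$.

*The function $G$ is injective on each $\Sigma_\theta$.* To see this, take distinct points $z=(\rho\theta,y)$ and $z'=(\rho'\theta,y')$ of $\Sigma_\theta$, with $y\le y'$. The factor in front of the series equals $\delta$ at both points.

- If $y<y'$, then (2.2) gives $h_i(z)\le h_i(z')$ for all $i$. Hence $G(z)<G(z')$.
- If $y=y'$, then $\rho\ne\rho'$, so $y=t_i$ for exactly one $i$. Both radii lie on the same side of $R_-(\theta,t_i)$, so (2.2) gives $h_i(z)\ne h_i(z')$. All other terms of the series agree, again by (2.2). Hence $G(z)\neq G(z')$.

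Now normalize $G$ on each vertical segment:

$$
H(x,y)=\frac{G(x,y)-G(x,0)}{G(x,1)-G(x,0)},\qquad \Phi(x,y)=(x,H(x,y)).
$$

The map $\Phi$ is a continuous bijection of $Z$ that fixes the boundary hyperplanes. It maps each compact set $[-L,L]^n\times[0,1]$ onto itself, so its inverse is continuous. Thus $\Phi$ is an admissible homeomorphism.

By (2.3), on $\Sigma_\theta$ we have

$$
H=\frac{G}{1+\delta\sum_i2^{-i}J_i(\theta)}.
$$

The denominator depends only on $\theta$, so $H$ is also injective on $\Sigma_\theta$.

**Step 3: radial rescaling.** Fix $(\theta,\tau)\in S\times[0,1]$ and consider the curve

$$
\rho\longmapsto\Phi^{-1}(\rho\theta,\tau),\qquad\rho\ge0.
$$

Its horizontal coordinate is $\rho\theta$, so it lies in $U$ for $\rho<\delta$ and in $V$ for $\rho>1$. Since $U$ and $V$ are disjoint and open, the curve meets $\Sigma_\theta$. Since $H=\tau$ along the curve, it does so for exactly one value $\rho=f(\theta,\tau)\in[\delta,1]$. By connectedness, the curve lies in $U$ before this value and in $V$ after it. Therefore

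$$
\Phi(X)=\{(\rho\theta,\tau)\in Z:\ \rho\le f(\theta,\tau)\}.
$$

The graph of $f$ is the image of the compact set $\Sigma$ under the continuous map $(x,y)\mapsto(x/\|x\|,H(x,y),\|x\|)$. A function with compact graph is continuous, so $f$ is continuous. It follows that

$$
\Psi(\rho\theta,\tau)=\Big(\frac{\rho\,\theta}{f(\theta,\tau)},\ \tau\Big)
$$

is an admissible homeomorphism. Its inverse multiplies by $f$, and both maps are continuous at $\rho=0$ because $\delta\le f\le1$.

Finally, $\Psi(\Phi(X))=[-1,1]^n\times[0,1]$ is a box, so $X$ is a tame ball. ∎

## 3. The horizontal sections of the tile

Let $Q=[-\frac12,\frac12]^n$.

**Lemma 3.** *After a translation,*

$$
T=\bigcup_{0\le y\le1}\big((b_-(y)+Q)\cup(b_+(y)+Q)\big)\times\{y\},\tag{3.1}
$$

*where $b_-,b_+:[0,1]\to\mathbb R^n$ have the following properties:*

*(a) $b_-=b_+$ outside a countable subset of $(0,1)$;*

*(b) for each $t$, both $b_\pm(y)$ tend to $b_-(t)$ as $y\uparrow t$, and to $b_+(t)$ as $y\downarrow t$;*

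*(c) the maximum of $\|b_+(t)-b_-(t)\|$ is attained and equals $\kappa$.*

**Proof.** For an integer $q$ with $|q|\ge2$, put $I_q=[0,1]$ if $q>0$, and $I_q=[\frac q{1-q},\frac1{1-q}]$ if $q<0$. This interval has length $1$ and satisfies $qI_q=I_q+\{0,\dots,|q|-1\}$. Hence the *level-$N$ intervals*

$$
\sum_{i=1}^Nk_iq^{-i}+q^{-N}I_q,\qquad k_i\in\{0,\dots,|q|-1\},
$$

divide $I_q$ into $|q|^N$ equal parts, and appending a digit gives a subinterval. We have $y=\sum_{i\ge1}k_iq^{-i}$ exactly when $y$ lies in the interval of every prefix of $(k_i)$. In particular, $I_q$ is the set of all such sums.

For $\mathbf k=(k_i)\in\{0,\dots,m-1\}^{\mathbb N}$, put

$$
\gamma(\mathbf k)=\sum_{i\ge1}A^{-i}(a_{k_i},k_i),
$$

and let $\Gamma$ be the set of these points. The series converges uniformly in $\mathbf k$, because $A^{-1}$ has spectral radius less than $1$. Since $A^{-i}(\iota,0)=(P^{-i}\iota,0)$, we have

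$$
T=\Gamma+\big(I_{p_1}\times\dots\times I_{p_n}\times\{0\}\big).\tag{3.2}
$$

The height of $\gamma(\mathbf k)$ is $y=\sum k_ir^{-i}\in I_r$. Call $\mathbf k$ an *address* of $y$.

A subdivision point $y$ in the interior of $I_r$ has exactly two addresses. They are $\mathbf k_-(y)$, given by the nested intervals containing the points just below $y$, and $\mathbf k_+(y)$, given by those containing the points just above $y$. Every other $y\in I_r$ has one address, which we denote by both symbols. Define $b_\pm$ by

$$
\gamma(\mathbf k_\pm(y))=(b_\pm(y),y).
$$

Then (3.2) becomes (3.1) once we translate the cube to $Q$ and $I_r$ to $[0,1]$. We check (a)–(c) before making this translation.

Property (a) holds because there are only countably many subdivision points.

For (b), fix $N$. If $y>t$ is close enough to $t$, then $y$ lies in the interior of the level-$N$ interval of $\mathbf k_+(t)$. Every address of $y$ then shares its first $N$ digits with $\mathbf k_+(t)$. Uniform convergence of the series gives $b_\pm(y)\to b_+(t)$ as $y\downarrow t$. The limit from below is proved in the same way.

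For (c), let $z_0$ and $z_1$ be the unique lowest and highest points of $\Gamma$, and write $z_1-z_0=(v,1)$. On each side of the identity

$$
A\Gamma=\bigcup_{k=0}^{m-1}\big(\Gamma+(a_k,k)\big),
$$

subtract the lowest point from the highest. This gives

$$
\sigma A(v,1)=(v,1)+(a_{m-1}-a_0,\ m-1).
$$

The horizontal part reads $\sigma(Pv-s)=v+a_{m-1}-a_0$, so $v=\Delta$.

Suppose that two addresses $\mathbf k,\mathbf k'$ of the same height first differ in place $N$, where their digits are $k<k'$. Then

$$
A^N\big(\gamma(\mathbf k')-\gamma(\mathbf k)\big)=(a_{k'}-a_k,\ k'-k)+z'-z
$$

for some $z,z'\in\Gamma$. This vector has height zero, which forces $k'=k+1$, $z'=z_0$ and $z=z_1$. It therefore equals $(a_{k+1}-a_k-\Delta,0)=(Pu_k,0)$. So the jump at this height is $\pm P^{1-N}u_k$, which has norm at most $\kappa$.

Conversely, for each $k\le m-2$, the points $A^{-1}(z_0+(a_{k+1},k+1))$ and $A^{-1}(z_1+(a_k,k))$ belong to $\Gamma$ and differ by $(u_k,0)$. Hence the value $\kappa$ is attained. ∎

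## 4. Proof of Theorem 1

We take $T$ in the form (3.1).

**(3)⇒(2).** Put $\delta=(1-\kappa)/4>0$. For each $t\in[0,1]$, the midpoint $c_t$ of $b_-(t)$ and $b_+(t)$ is within $\kappa/2=\frac12-2\delta$ of both points. By Lemma 3(b),

$$
\|b_\pm(y)-c_t\|\le\tfrac12-\delta
$$

for all $y$ in a neighbourhood of $t$ in $[0,1]$. Cover $[0,1]$ by finitely many such neighbourhoods, and combine the corresponding points $c_t$ using a subordinate partition of unity. By convexity of the norm, we obtain a continuous map $c:[0,1]\to\mathbb R^n$ with

$$
\|b_\pm(y)-c(y)\|\le\tfrac12-\delta\qquad(0\le y\le1).
$$

If $\|v\|\le\frac12-\delta$, then $[-\delta,\delta]^n\subset v+Q\subset[-1,1]^n$, and

$$
v+Q=\{\rho\theta:\ \theta\in S,\ 0\le\rho\le R(v,\theta)\},\qquad\text{where}\quad
R(v,\theta)=\Big(\max_{j,\pm}\frac{\theta_j}{v_j\pm\frac12}\Big)^{-1}.
$$

The function $R$ takes values in $[\delta,1]$. It is continuous, hence uniformly continuous, on the compact set $\{\|v\|\le\frac12-\delta\}\times S$. By Lemma 3(a) and (b), the functions

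$$
R_\pm(\theta,y)=R\big(b_\pm(y)-c(y),\theta\big)
$$

therefore satisfy the hypotheses of Lemma 2. The corresponding set $X$ is the image of $T$ under the admissible shear $(x,y)\mapsto(x-c(y),y)$. Hence $T$ is a tame ball.

**(2)⇒(1).** A homeomorphism of $\mathbb R^d$ that carries $T$ onto the closed unit ball carries $T^\circ$ onto the open unit ball, which is connected.

**(1)⇒(3).** Suppose $\kappa\ge1$. By Lemma 3(a) and (c), there is $t\in(0,1)$ for which the cubes $b_-(t)+Q$ and $b_+(t)+Q$ have disjoint interiors.

If $T^\circ$ contained a point of height $t$, then $T$ would contain $B\times(t-\varepsilon,t+\varepsilon)$ for some nonempty open $B\subset\mathbb R^n$ and some $\varepsilon>0$. Letting $y\uparrow t$ and $y\downarrow t$ in (3.1), and using Lemma 3(b), we would find that $B$ lies in both cubes. This is impossible, so $T^\circ$ misses the hyperplane of height $t$.

On the other hand, suppose $0<y<1$ and $b_-(y)=b_+(y)$. Then $b_+$ is continuous at $y$ by Lemma 3(b), so $(b_+(y),y)\in T^\circ$. By Lemma 3(a), such heights occur on both sides of $t$. Hence $T^\circ$ is disconnected. ∎

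## References

[1] Q.-R. Deng and K.-S. Lau, *Connectedness of a class of planar self-affine tiles*, J. Math. Anal. Appl. **380** (2011), 493–500.

[2] G. Deng, C. Liu and S.-M. Ngai, *Topological properties of a class of higher-dimensional self-affine tiles*, Canad. Math. Bull. **62** (2019), 727–740.

[3] G. Deng, C. Liu and S.-M. Ngai, *A class of self-affine tiles in $\mathbb R^d$ that are $d$-dimensional tame balls*, Adv. Math. **410** (2022), 108716; arXiv:2209.03008.

[4] C. Liu, *A class of self-affine tiles in $\mathbb R^d$ that are tame balls revisited*. Cited from memory; bibliographic details not verified.

[5] B. Peleg, *Utility functions for partially ordered topological spaces*, Econometrica **38** (1970), 93–96.
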